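# Electromagnetic Structure of the Nucleon in the Perturbative Chiral Quark Model with the Complete Quark Propagator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the one-loop electromagnetic form factors of the nucleon in the perturbative chiral quark model (PCQM) without truncating the quark propagator. All quark and antiquark states are included, and for the oscillator potential of the model they are summed in closed form. A single counterterm, proportional to the cube of the scalar confining potential, removes the divergences of all four form factors. The neutron charge form factor and the combination $G_M^p+\frac32G_M^n$ need no counterterm and are fixed by the original parameters. The complete propagator restores the $g_A$-independent part of the chiral logarithm in the charge radii. This part is absent in the ground-state approximation, and all positive-energy levels together supply only 49% of it. The two-body exchange terms are solved exactly for the charge radii and magnetic moments. They contribute $-0.018$ fm² to the neutron charge radius squared and cancel about 40% of the meson-in-flight term in the moments. The one-body terms are reduced to convergent integrals, which are not evaluated numerically.

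*PACS:* 12.39.Fe, 12.39.Ki, 13.40.Em, 13.40.Gp, 14.20.Dh

*Keywords:* Chiral symmetry; Relativistic quark model; Renormalization; Nucleon electromagnetic form factors.

## I. Introduction

The electromagnetic form factors of the nucleon show how charge and magnetization are shared between the valence quarks and the meson cloud. The neutron charge form factor is the most sensitive of the four, because a spin-flavor symmetric three-quark core does not contribute to it.

Chiral quark models with a perturbative meson cloud go back to the cloudy bag model [1] and to chiral potential models [2]. Lyubovitskij, Gutsche and Faessler [3] developed this approach into the PCQM and obtained analytical one-loop form factors. They kept only the ground state in the quark propagator. Their result $\langle r^2\rangle_E^n=-0.046$ fm² is well short of the measured $-0.116$ fm² quoted in [5].

Later work enlarged the set of intermediate states. Cheedket et al. [4] added five excited levels and came close to the measured radius. They pointed out that no convergence argument supports this truncation, and left the question open. Liu et al. [5] used a different potential and the axial-vector form of the coupling. Ten excited levels changed their value from $-0.014$ to $-0.072$ fm². In Ref. [6] a cut at 1 GeV is adopted as part of the model. These calculations contain no antiquark states, and Refs. [4,5] omit the polarization of the quark orbitals by meson exchange.

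Complete sums have been considered in related settings. Tursunov [7] summed quark and antiquark states numerically for the self-energy, using a pion form factor. Glozman and Riska [8] calculated the loops for unconfined quarks and found a neutron Dirac radius that stays finite when the cutoff is removed. To our knowledge the untruncated one-loop form factors of the PCQM have not been obtained.

In this paper we remove the truncation. We determine which form factors exist without a cutoff, which counterterm the others require, and what the truncated sums lose in the chiral limit. The Feynman rules and the expansion of the bound propagator are taken from bound-state QED [9]. The polarized orbitals are found by the method of Dalgarno and Lewis [10].

The paper is organized as follows. In Sect. II we construct the propagator, set up the one-loop diagrams and renormalize them. In Sect. III we give the form factors, derive their chiral logarithm and evaluate the exchange terms. Sect. IV contains the conclusions.

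## II. Perturbative chiral quark model

### A. Effective Lagrangian and zeroth order properties

The Lagrangian of Ref. [3] is

$$
\mathcal L=\bar\psi\Big[i\gamma^\mu\partial_\mu-S(r)-\gamma^0V(r)-i\gamma^5S(r)\frac{\lambda_a\Phi_a}{F}\Big]\psi+\frac12\big[(\partial_\mu\Phi_a)^2-M_a^2\Phi_a^2\big],
\tag{1}
$$

with the photon coupled minimally. As in Ref. [3], we work to order $1/F^2$, without closed quark loops or centre-of-mass corrections. Current quark masses are a separate perturbation, so all flavors have the same propagator inside loops.

We set the core radius $R=1$ and write $y=r^2$ and $n_\rho=1+\frac32\rho^2$. The scalar potential and the Dirac Hamiltonian, measured from the ground-state energy, are

$$
S=\frac{1-3\rho^2+\rho^2y}{2\rho},\qquad
h=\vec\alpha\cdot\vec p+\beta S+V-\mathcal E_0=
\begin{pmatrix}\rho(y-3)&\vec\sigma\cdot\vec p\\ \vec\sigma\cdot\vec p&-1/\rho\end{pmatrix}.
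\tag{2}
$$

The ground state satisfies $hu=0$ and is

$$
u=Ne^{-y/2}\begin{pmatrix}1\\ i\rho\,\vec\sigma\cdot\vec x\end{pmatrix},\qquad N^{-2}=\pi^{3/2}n_\rho .
\tag{3}
$$

We denote its projector by $P$ and write $\langle Z\rangle=\int d^3x\,u^\dagger Zu$, a matrix in the quark spin. The quark axial charge is $g_q=\frac35g_A=(1-\frac12\rho^2)/n_\rho$.

Numerical values refer to the parameters of Ref. [3]: $g_A=1.25$ (that is, $\rho^2=2/13$), $F=88$ MeV, $R=0.6$ fm, $M_\pi=139.6$ MeV and $M_\eta^2=17M_\pi^2$.

The meson vertex is $\Gamma=i\beta\gamma^5S/F$. For any function $f(\vec x)$, evaluating the commutator gives

$$
2F\,\Gamma f=i[h,\gamma^5f]-\gamma^5\vec\alpha\cdot\vec\nabla f .
\tag{4}
$$

It follows that

$$
\Gamma u=\frac{i}{2F}\,h\gamma^5u,\qquad
\langle\Gamma e^{i\vec k\cdot\vec x}\rangle=-\frac{ig_q}{2F}\,\vec\sigma\cdot\vec k\,F_{\pi NN}(k^2),\qquad F_{\pi NN}(0)=1 .
\tag{5}
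$$

### B. Complete quark propagator

All intermediate states are contained in $G(\nu)=(\nu-h)^{-1}$. Put $\Omega^2=1+\rho\nu$. Block inversion of Eq. (2) gives

$$
G(\nu)=\frac{\rho}{\Omega^2}\,\frac{1-\beta}{2}-\frac{\Omega^2}{\rho}
\begin{pmatrix}1\\ \rho\,\vec\sigma\cdot\vec p/\Omega^2\end{pmatrix}\mathcal R(\nu)
\begin{pmatrix}1,&\rho\,\vec\sigma\cdot\vec p/\Omega^2\end{pmatrix},
\tag{6}
$$

$$
\mathcal R(\nu)=\big[p^2+\Omega^2r^2-\Omega^2(3+\nu/\rho)\big]^{-1}
=\int_0^\infty ds\,e^{s\Omega^2(3+\nu/\rho)}e^{-s(p^2+\Omega^2r^2)} .
\tag{7}
$$

The integral converges for $\nu=-\delta+i\omega$ with $0<\delta<1/\rho$. The real part of $p^2+\Omega^2r^2$ is then at least $3\sqrt{1-\rho\delta}$, which exceeds $\mathrm{Re}[\Omega^2(3+\nu/\rho)]=(1-\rho\delta)(3-\delta/\rho)-\omega^2$. The antiquark states therefore lie at $\nu\le-1/\rho$. The quark levels are the poles of $\mathcal R$, at

$$
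\Omega(\Omega^2-1+3\rho^2)=\rho^2(4n+2l+3),\qquad n=0,1,\dots,
\tag{8}
$$

in agreement with Ref. [4].

In the loops $G$ acts on a polynomial times a Gaussian times a plane wave. This action follows, by differentiation in $\vec k$, from the oscillator formula

$$
e^{-s(p^2+\Omega^2r^2)}e^{-y/2+i\vec k\cdot\vec x}
=\Delta^{-3/2}\exp\Big[-\frac{\partial_s\Delta}{4\Delta}\,y+\frac{i\vec k\cdot\vec x}{\Delta}-\frac{k^2\sinh2\Omega s}{2\Omega\Delta}\Big],
\tag{9}
$$

where $\Delta=\cosh2\Omega s+\Omega^{-1}\sinh2\Omega s$. It is verified by differentiating in $s$. Each propagator in a loop thus costs one integral over $s$, the spatial integrals are Gaussian, and no sum over states remains.

We also need the reduced propagator $G'=-(1-P)h^{-1}$. A perturbation $O$ changes the orbital by $\chi=G'Ou$, which is the solution of $h\chi=-(Ou-u\langle O\rangle)$ with $P\chi=0$. On spinors $Ne^{-y/2}\big(f(y),\,i\rho\,g(y)\,\vec\sigma\cdot\vec x\big)^T$ the Hamiltonian acts as

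$$
(f,g)\mapsto\Big(\rho\big[(y-3)(f-g)+2yg'\big],\ \frac{f-g-2f'}{\rho}\Big).
\tag{10}
$$

For $O=r^2$ the solution is polynomial:

$$
f=a_0-\frac{(1+3\rho^2)\langle r^2\rangle}{6\rho}\,y+\frac\rho8y^2,\qquad g=f-2f'+\rho\,(y-\langle r^2\rangle),
$$

with $a_0$ fixed by $\int d^3x\,(f+\rho^2yg)e^{-y}=0$. At $\rho^2=2/13$, where $\langle r^2\rangle=27/16$,

$$
\rho f=\frac{3075}{6656}-\frac{171}{416}y+\frac{y^2}{52},\qquad
\rho g=\frac{6819}{6656}-\frac{139}{416}y+\frac{y^2}{52}.
\tag{11}
$$

For a uniform magnetic field, $O=-\vec\alpha\cdot\vec A$ with $\vec A=\frac12\vec B\times\vec x$, and $\langle O\rangle=-\rho\,\vec\sigma\cdot\vec B/n_\rho$. The solution is

$$
\chi=Ne^{-y/2}\begin{pmatrix}a(y-c)\,\vec\sigma\cdot\vec B\\[2pt]
\rho\big[ia(y-c+2)\,\vec\sigma\cdot\vec x\;\vec\sigma\cdot\vec B-\vec\sigma\cdot\vec A\,\big]\end{pmatrix},
\qquad a=\frac{\rho^2}{4n_\rho},\quad c=\frac{15\rho^2-2}{4n_\rho}.
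\tag{12}
$$

To check it, use $\vec\sigma\cdot\vec p\,(\vec\sigma\cdot\vec A\,e^{-y/2})=\vec\sigma\cdot(\vec B+\vec A\times\vec x)\,e^{-y/2}$. The value of $c$ follows from $P\chi=0$.

### C. Perturbation theory in an external field

The Breit-frame form factors are given by the energy shift linear in a static field $(\varphi,\vec A)=(\varphi_0,\vec\epsilon\,)e^{i\vec q\cdot\vec x}$, with $\vec\epsilon\cdot\vec q=0$ and $Q^2=\vec q^{\,2}$. A quark couples through $\mathcal Q\,O$, where $\mathcal Q$ is the charge matrix and $O=\varphi-\vec\alpha\cdot\vec A$. The valence quarks carry different colors, so there is no Pauli blocking.

For $u$ and $d$ quarks the flavor sums over a meson multiplet $\Phi=\pi,K,\eta$ are

$$
\sum_{a\in\Phi}\lambda_a\lambda_a=C_\Phi,\qquad\sum_{a\in\Phi}\lambda_a\mathcal Q\lambda_a=C_\Phi\mathcal Q-T_\Phi ,
\tag{13}
$$

with $C_\Phi=3,\,2,\,\frac13$ and $T_\Phi=2\tau_3,\,1+\tau_3,\,0$. The matrix $T_\Phi$ counts the charge carried by the meson. We abbreviate

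$$
\int_\ell=\int\frac{d^3k}{(2\pi)^3}\int_{-\delta-i\infty}^{-\delta+i\infty}\frac{d\nu}{2\pi i},\qquad
\ell^2=k^2-\nu^2,\qquad D=\frac1{\ell^2+M_\Phi^2},
$$

with $0<\delta<\min(M_\Phi,1/\rho)$. This contour gives the Feynman propagator, with the ground state counted as a quark state. We write $D_\pm$ for $D$ at $\vec k_\pm=\vec k\pm\vec q/2$. The diagrams are the following.

a) Self-energy:

$$
\Sigma_\Phi(E)=\int_\ell D\;\Gamma e^{i\vec k\cdot\vec x}G(E+\nu)e^{-i\vec k\cdot\vec x}\Gamma .
\tag{14}
$$

b) Vertex correction, from $\delta G=GOG$:

$$
\mathcal V_\Phi=\int_\ell D\,\big\langle\Gamma e^{i\vec k\cdot\vec x}G(\nu)\,O\,G(\nu)e^{-i\vec k\cdot\vec x}\Gamma\big\rangle .
\tag{15}
$$

c) Meson cloud. A meson of charge $t$ has the inverse propagator $(\vec p-t\vec A)^2+M_\Phi^2-(\nu+t\varphi)^2$. Its first-order variation gives

$$
\mathcal M_\Phi=\int_\ell2(\nu\varphi_0+\vec k\cdot\vec\epsilon\,)D_+D_-\big\langle\Gamma e^{i\vec k_+\cdot\vec x}G(\nu)e^{-i\vec k_-\cdot\vec x}\Gamma\big\rangle .
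\tag{16}
$$

The one-body shift is the self-energy in the field, evaluated with the perturbed orbital and at the perturbed energy [9]. Its term linear in the field, together with the tree term, is

$$
\delta E_1=\mathcal Q\,\big(\langle O\rangle+X\big)+\sum_\Phi T_\Phi Y_\Phi,\qquad Y_\Phi=\mathcal M_\Phi-\mathcal V_\Phi ,
\tag{17}
$$

$$
X=\sum_\Phi C_\Phi\Big[\mathcal V_\Phi+\langle O\rangle\langle\partial_E\Sigma_\Phi\rangle+\langle\Sigma_\Phi G'O+OG'\Sigma_\Phi\rangle\Big]_{E=0}.
\tag{18}
$$

For constant $\varphi$, $X$ vanishes because $\partial_\nu G=-G^2$, and $Y_\Phi$ vanishes after a partial integration in $\nu$. Charge is therefore conserved. The replacement $G\to P/\nu$ gives back the constant $\hat Z$ and the meson-cloud and vertex-correction terms of Ref. [3].

d) Meson in flight (MF). A meson exchanged between two quarks carries an energy of first order in the field. Its propagator depends on this energy and on $\varphi$ only through $(\nu+t\varphi)^2$, so to first order the exchange is static. The coupling to $\vec A$ gives the MF term of Ref. [3]. It contains no quark propagator and is unchanged.

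e) Exchange (EX). The field also polarizes the orbitals that emit and absorb the static meson. For a real field this gives

$$
\delta E_{EX}=-\sum_{i\ne j}\sum_a\int d^3x\,d^3x'\;\delta J_a^{(i)}(\vec x)\,\frac{e^{-M_a|\vec x-\vec x'|}}{4\pi|\vec x-\vec x'|}\,J_a^{(j)}(\vec x'),
\tag{19}
$$

$$
J_a=\lambda_a\,u^\dagger\Gamma u,\qquad\delta J_a=\lambda_a\mathcal Q\,u^\dagger\Gamma\chi+\mathcal Q\lambda_a\,\chi^\dagger\Gamma u .
$$

This term vanishes for the ground-state propagator. It is ultraviolet finite, since all the sources decrease rapidly in momentum space.

### D. Renormalization

We regulate Eqs. (14)–(16) by subtracting the same expressions with $M_\Phi$ replaced by $\Lambda$. This Pauli–Villars subtraction preserves gauge invariance.

The argument below uses only three properties of the model:

i) $S$ and $V$ are smooth, with polynomially bounded derivatives;

ii) the ground level is isolated and $u$ is a Schwartz function;

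iii) $(1-P)G(\nu)$ preserves Schwartz functions, analytically in $\nu$ near zero.

For Eq. (2) they follow from Eqs. (3), (6) and (7). The result holds for any other central potential with these properties.

Fix $k_0>2\delta$. In the region $k<k_0$ the integrals have finite limits as $\Lambda\to\infty$, and the regulator terms tend to zero. For $k>k_0$ put $K=\nu+\vec\alpha\cdot\vec k$, so that $K^{-1}=(\vec\alpha\cdot\vec k-\nu)/\ell^2$. Then

$$
e^{i\vec k\cdot\vec x}G(\nu)e^{-i\vec k\cdot\vec x}=(K-h)^{-1}=\sum_{j=0}^{J-1}K^{-1}(hK^{-1})^j+(K-h)^{-1}(hK^{-1})^J .
\tag{20}
$$

The resolvent is uniformly bounded on the contour, and $K^{-1}$ is a constant matrix of size $1/|\ell|$. On a Schwartz function the remainder is therefore $O(|\ell|^{-J})$ for every $J$.

Terms of the integrands that are $O(|\ell|^{-5})$, uniformly in the meson mass, have finite limits by dominated convergence. In the other terms the contour can be moved to $\nu=i\omega$. The term $K^{-1}D$ in $\Sigma_\Phi$ is odd and drops out. Only the terms of order $\ell^{-4}$ remain.

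Averaging over directions in four dimensions gives

$$
K^{-1}\{1,\ \vec\alpha,\ \beta\}K^{-1}\to\frac1{\ell^2}\Big\{\frac12,\ -\frac{\vec\alpha}2,\ -\beta\Big\},\qquad
2(\nu\varphi+\vec k\cdot\vec A)K^{-1}\to\frac12(\varphi+\vec\alpha\cdot\vec A).
\tag{21}
$$

The matrix $i\beta\gamma^5$ squares to one and anticommutes with $\vec\alpha$ and $\beta$. With $L=\ln\Lambda^2/(32\pi^2F^2)$ we obtain

$$
\mathcal V_\Phi\simeq\mathcal M_\Phi\simeq L\langle S^2O\rangle,\qquad
\Sigma_\Phi(E)\simeq L\big[S(h-E)S+\beta S^3\big],
\tag{22}
$$

where $\simeq$ denotes equality up to terms with a finite limit. In particular, **$Y_\Phi$ is finite.**

Since $h$ is a first-order operator, $ShS=\frac12\{S^2,h\}$. Using $hu=0$ and $hG'=-(1-P)$, the coefficient of $L$ in the bracket of Eq. (18) is

$$
\langle S^2O\rangle-\langle S^2\rangle\langle O\rangle-\big[\langle S^2O\rangle-\langle S^2\rangle\langle O\rangle\big]+\langle\beta S^3G'O+OG'\beta S^3\rangle .
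$$

Only the last term survives. With $\sum_\Phi C_\Phi=16/3$,

$$
X\simeq\kappa\,\langle\beta S^3G'O+OG'\beta S^3\rangle,\qquad\kappa=\frac{\ln(\Lambda^2/\mu^2)}{6\pi^2F^2},
\tag{23}
$$

where $\mu$ is an arbitrary scale. This is the first-order effect of the shift $S\to S+\kappa S^3$. Hence **all four form factors are made finite by the single counterterm**

$$
\delta\mathcal L=\kappa\,\bar\psi\,S^3(r)\,\psi .
\tag{24}
$$

For constant $S$ this is the familiar mass renormalization of pseudoscalar Yukawa theory.

For the potential (2), the constant $\hat Z$ and the quark mass shift of Ref. [3] cannot replace Eq. (24). Consider a polynomial shift $\delta S=s(y)$ and put $\varepsilon=\langle\beta s\rangle$. Eq. (10) gives $g=f-2f'-\rho(s+\varepsilon)$ and

$$
(4y-6)f'-4yf''=\frac{\varepsilon-s}{\rho}-\rho(y-3)(s+\varepsilon)+2\rho ys' .
\tag{25}
$$

The left side raises the degree of $f'$ by one. There is a single solvability condition, which is met by the above value of $\varepsilon$. For $s=S^3$, both $f$ and $g$ have degree four, so the density shift $2N^2(f+\rho^2yg)e^{-y}$ contains a polynomial of degree five.

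The divergent part of $G_E^p$ is therefore $e^{-Q^2/4}$ times a polynomial of degree five in $Q^2$. A constant $\hat Z$, a mass shift, or a change of $R$ and $\rho$ produces degree two at most. With $f$ and $g$ from Eq. (11), the unrenormalized proton radius behaves as

$$
\langle r^2\rangle_E^p\simeq2\kappa N^2\!\int d^3x\,S^3(f-\rho^2yg)e^{-y}=-2.18\,\kappa=-0.18\ \mathrm{fm}^2\times\ln(\Lambda^2/\mu^2).
\tag{26}
$$

As a check, replacing $\kappa S^3$ by a constant mass $m$ gives $-0.683\,m$. This agrees with the slope of the NLO three-quark term of Ref. [3].

## III. Electromagnetic form factors of the nucleon

### A. Complete one-loop expressions

By rotational symmetry and parity, a one-body quantity $Z$ in Eq. (17) has the form

$$
Z=\varphi_0Z_E(Q^2)-\frac{\vec\sigma\cdot(i\vec q\times\vec\epsilon\,)}{2m_N}\,Z_M(Q^2).
$$

Let $G^0_{E,M}$ be the three-quark form factors of the proton, including the term linear in the current quark mass. Let $X^r$ be $X$ with Eq. (23) subtracted. We project on the nucleon using $\langle\sum_i\sigma_z^{(i)}\rangle=1$ and $\langle\sum_i\tau_3^{(i)}\sigma_z^{(i)}\rangle=\pm\frac53$. The result is

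$$
\begin{aligned}
G_E^p&=G_E^0+X_E^r+2Y_{\pi,E}+4Y_{K,E}+G_E^p|_{EX},\\
G_E^n&=-2Y_{\pi,E}+2Y_{K,E}+G_E^n|_{EX},\\
G_M^p&=G_M^0+X_M^r+\tfrac{10}3Y_{\pi,M}+\tfrac83Y_{K,M}+G_M^p|_{MF+EX},\\
G_M^n&=-\tfrac23\big(G_M^0+X_M^r\big)-\tfrac{10}3Y_{\pi,M}-\tfrac23Y_{K,M}+G_M^n|_{MF+EX}.
\end{aligned}
\tag{27}
$$

The scale $\mu$ appears only in $X^r$. Therefore **$G_E^n$ and $G_M^p+\frac32G_M^n$ are finite and independent of the counterterm at every $Q^2$.** The other two combinations require one renormalization condition, for example the proton charge radius.

For the charge form factor the regulator can be dropped altogether. The only term of $Y_\Phi$ that is not absolutely integrable at large $\ell$ is proportional to

$$
2\nu K^{-1}D^2-K^{-2}D=\partial_\nu(K^{-1}D).
$$

It integrates to zero at fixed $\vec k$, separately for each meson mass. Thus $Y_{\Phi,E}$ is the unregulated difference of Eqs. (16) and (15), with the $\nu$ integral done first. This answers the convergence question of Ref. [4] for the loop with quark and antiquark states: the neutron radius has a finite limit, while the unrenormalized proton radius does not.

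### B. Chiral limit of the charge radii

A singularity at $M_\pi\to0$ can come only from small $\ell$. By Eq. (5), $Pe^{-i\vec k\cdot\vec x}\Gamma u=O(k)$. For small $k$ we choose $\delta=\frac12(k^2+M_\pi^2)^{1/2}$. Then $G(\nu)e^{-i\vec k\cdot\vec x}\Gamma u$ stays bounded. The integrands of $\mathcal V_\pi$ and $X$, and their $Q^2$ derivatives, are $O(|\ell|^{-2})$ and hence integrable. The exchange term also stays finite. Only $\mathcal M_\pi$ remains.

Write $G=P/\nu+(1-P)G$ in Eq. (16). The pole is cancelled by the factor $2\nu$. By Eq. (5) its residue contributes $g_q^2\,\vec k_+\cdot\vec k_-/(4F^2)$ at small momenta.

The second part is smooth at $\ell=0$, and only its part odd in $\nu$ survives the integration. At $\vec q=0$ this odd part is $\nu[\,t_0+O(\ell)]$. Eq. (5) and $\langle\gamma^5\rangle=0$ give

$$
t_0=-\big\langle\Gamma(1-P)h^{-2}\Gamma\big\rangle=-\frac{\langle\gamma^5(1-P)\gamma^5\rangle}{4F^2}=-\frac1{4F^2}.
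\tag{28}
$$

The potential has dropped out by completeness. The $O(\ell)$ corrections, and $q$ derivatives acting on the smooth factors, give integrable terms in the radius. The singular part is therefore that of

$$
\frac1{2F^2}\int_\ell\Big[\omega^2+g_q^2\Big(k^2-\frac{Q^2}4\Big)\Big]\Big[D^2-\frac{Q^2}2D^3+(\vec k\cdot\vec q)^2D^4\Big].
\tag{29}
$$

The angular averages are

$$
\omega^2\to\frac{\ell^2}4,\quad k^2\to\frac{3\ell^2}4,\quad
\omega^2(\vec k\cdot\vec q)^2\to\frac{\ell^4Q^2}{24},\quad k^2(\vec k\cdot\vec q)^2\to\frac{5\ell^4Q^2}{24}.
$$

The $\omega^2$ term contributes $-\frac18+\frac1{24}=-\frac1{12}$ to the coefficient of $Q^2/\ell^4$. The $g_q^2$ term contributes $-\frac38+\frac5{24}-\frac14=-\frac5{12}$. The infrared part of $\int_\ell\ell^{-4}$ is $-\ln M_\pi^2/(16\pi^2)$. Inserting this in Eq. (27) gives

$$
\langle r^2\rangle_E^{n}=\frac{1+5g_q^2}{(4\pi F)^2}\,\ln(M_\pi R)+O(1),\qquad
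\langle r^2\rangle_E^{p}=-\frac{1+5g_q^2}{(4\pi F)^2}\,\ln(M_\pi R)+O(1),
\tag{30}
$$

for every potential with properties i)–iii).

In chiral perturbation theory the coefficient is $1+5g_A^2$ [11]. Here $5g_q^2=5g_A^2-\frac{16}5g_A^2$. The last term is the contribution of the $\Delta$, which is degenerate with the nucleon at this order (compare Ref. [12]). The unit term is the Weinberg–Tomozawa contribution. Its origin in chiral quark models is known from pion-nucleon scattering [13], but it is absent from the form factors of Ref. [3].

Eq. (28) shows exactly what a truncation loses. If $G$ is restricted by a spectral projector $\Pi$ containing $P$, the coefficient in Eq. (30) becomes

$$
w(\Pi)+5g_q^2,\qquad w(\Pi)=\langle\gamma^5\Pi\gamma^5\rangle\le1 .
\tag{31}
$$

Only states with $j^P=\frac12^-$ contribute to $w$.

For the potential (2), the $p_{1/2}$ quark levels have the form $(v_n,\ \rho\,\vec\sigma\cdot\vec p\,v_n/\Omega^2)^T$. Here $v_n$ is a normalized $l=1$ oscillator function, with $\Omega$ given by Eq. (8). The squared norm of this spinor is $1+\rho^2(2n+\frac52)/\Omega^3$. Its overlap with $\gamma^5u$ is $N\rho(1+\Omega^{-2})$ times the overlap of $v_n$ with $i\vec\sigma\cdot\vec x\,e^{-y/2}$.

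The generating function of the Laguerre polynomials then gives, with $\zeta=(\Omega-1)/(\Omega+1)$,

$$
w_n=\frac{3\rho^2}{2n_\rho}\;\frac{(1+\Omega^{-2})^2}{1+\rho^2(2n+\frac52)/\Omega^3}\;\binom{n+3/2}{n}(1-\zeta^2)^{5/2}\zeta^{2n}.
\tag{32}
$$

At $\rho^2=2/13$, Eq. (8) reads $13\Omega^3-7\Omega=8n+10$. Its first roots are $\Omega=1.1098,\ 1.2747,\ 1.4018,\ 1.5077$, and

$$
w_n=0.4772,\quad0.0129,\quad0.0010,\quad0.0001,\quad\dots
$$

The terms fall off faster than any power of $n$ and sum to $0.49$. The remaining $0.51$ belongs to the antiquark states. Table I compares the different propagators.

**Table I.** Coefficient of the chiral logarithm, Eq. (31), for the Lagrangian (1).

| States in the propagator | $w$ | $w+5g_q^2$ |
|---|---|---|
| Ground state [3] | 0 | 2.81 |
| Ground state and five excited levels [4] | 0.48 | 3.29 |
| All positive-energy levels | 0.49 | 3.30 |
| Complete | 1 | 3.81 |

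No number of excited quark levels can therefore give the correct chiral limit with this coupling. In the axial-vector form of the model the unit term comes from a pion loop attached to the Weinberg–Tomozawa vertex. That diagram is not among those evaluated in Ref. [5].

### C. Exchange contributions

Spin-dependent forces are a known source of the neutron charge radius [14]. Exchange currents have also been studied in nonrelativistic quark models [15]. In the PCQM both effects are contained in Eq. (19), which we now evaluate without a nonrelativistic expansion.

The pion source is $u^\dagger\Gamma u=-j(r)\,\vec\sigma\cdot\vec x$, with $j=2\rho N^2Se^{-y}/F$. Define the linear functional

$$
\mathcal K_\Phi[v]=\frac13\int d^3x\,d^3x'\;v(y)\,j(r)\,j(r')\;\vec x\cdot\vec x'\,\frac{e^{-M_\Phi|\vec x-\vec x'|}}{4\pi|\vec x-\vec x'|}.
\tag{33}
$$

For the charge form factor only the spherical part $O=j_0(Qr)$ of the plane wave contributes. Let $(f,g)$ describe the corresponding orbital $\chi$. Then $u^\dagger\Gamma\chi=\chi^\dagger\Gamma u=\frac12(f+g)\,u^\dagger\Gamma u$, and

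$$
G_E^N|_{EX}=-\sum_\Phi e_\Phi^N\,\mathcal K_\Phi[f+g],\qquad
e_\Phi^N=\Big\langle\sum_{i<j}(\mathcal Q_i+\mathcal Q_j)\,\vec\sigma_i\cdot\vec\sigma_j\sum_{a\in\Phi}\lambda_a^{(i)}\lambda_a^{(j)}\Big\rangle_N .
\tag{34}
$$

With $O=r^2$, that is with Eq. (11), the same formula gives the charge radius squared.

A quark pair has spin and isospin $(0,0)$ or $(1,1)$, each with probability $\frac12$. The pair charge is $\frac13$ in the first case. In the second it averages to $1$ in the proton and $-\frac13$ in the neutron. Hence

$$
e_\pi^p=6,\qquad e_\pi^n=4,\qquad e_\eta^p=0,\qquad e_\eta^n=-\tfrac23 .
$$

Kaons are not exchanged between nonstrange quarks.

For the magnetic moments, Eq. (12) gives

$$
u^\dagger\Gamma\chi=\frac j2\big[-b\,\vec x\cdot\vec B+i(2b-1)\,\vec\sigma\cdot\vec A\,\big],\qquad b(y)=2a(y+1-c).
$$

At $\rho^2=2/13$, $b=(16y+15)/256$. Inserting this in Eq. (19), the pion part of the moment operator, in nuclear magnetons, is

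$$
2m_N\sum_{i\ne j}\Big\{\tfrac12\mathcal K_\pi[b]\,\{\mathcal Q,\tau_a\}^{(i)}\tau_a^{(j)}\,\vec\sigma_j+\tfrac14\mathcal K_\pi[1-2b]\,(\vec\tau_i\times\vec\tau_j)_3\,\vec\sigma_i\times\vec\sigma_j\Big\}.
\tag{35}
$$

Since $\{\mathcal Q,\tau_a\}=\frac13\tau_a+\delta_{a3}$, the first spin-flavor sum equals $\frac23\pm\frac{10}3$, with the upper sign for the proton. On symmetric states the second operator equals $-(\vec\tau_i-\vec\tau_j)_3(\vec\sigma_i-\vec\sigma_j)$, and its sum is $\mp8$. The $\eta$ contributes only to the first structure, with sums $0$ and $\frac49$. Therefore

$$
\mu_p|_{EX}=2m_N\,\mathcal K_\pi[6b-2],\qquad
\mu_n|_{EX}=2m_N\Big\{\mathcal K_\pi\big[2-\tfrac{16}3b\big]+\tfrac29\,\mathcal K_\eta[b]\Big\}.
\tag{36}
$$

The remaining integrals can be done in closed form. Put $t=k^2/4$. The Fourier transform of $y^n\vec x\,e^{-y}$ is $n!\,L_n^{3/2}(t)$ times that of $\vec x\,e^{-y}$. At $\rho^2=2/13$ this gives

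$$
\mathcal K_\Phi[y^n]=\frac{g_q^2}{24\pi^2F^2}\,k_n^\Phi,\qquad
k_n^\Phi=\int_0^\infty dk\,\frac{k^4e^{-k^2/2}}{k^2+M_\Phi^2}\,p_0(t)\,p_n(t),
\tag{37}
$$

$$
p_0=1-\frac t6,\qquad p_1=\frac{35-21t+2t^2}{12},\qquad p_2=\frac{280-287t+68t^2-4t^3}{24}.
$$

The integrals $I_n=\int_0^\infty dk\,k^{2n}e^{-k^2/2}/(k^2+M^2)$ obey

$$
I_0=\frac{\pi}{2M}\,e^{M^2/2}\,\mathrm{erfc}\frac M{\sqrt2},\qquad I_{n+1}=(2n-1)!!\sqrt{\frac\pi2}-M^2I_n .
$$

With $M_\pi R=0.4244$ and $M_\eta R=1.750$ they give

$$
(k_0,k_1,k_2)^\pi=(0.8507,\ 1.7293,\ 4.970),\qquad(k_0,k_1,k_2)^\eta=(0.3781,\ 0.6802,\ 1.708).
$$

The resulting values are collected in Table II. The MF entries follow from the formula of Ref. [3] with the same parameters.

**Table II.** All two-body contributions at order $1/F^2$ to the charge radii and magnetic moments.

| Quantity | EX ($\pi$) | EX ($\eta$) | MF | Sum |
|---|---|---|---|---|
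| $\langle r^2\rangle_E^p$ (fm²) | −0.031 | 0 | 0 | −0.031 |
| $\langle r^2\rangle_E^n$ (fm²) | −0.020 | +0.002 | 0 | −0.018 |
| $\mu_p$ (n.m.) | −0.143 | 0 | +0.386 | +0.24 |
| $\mu_n$ (n.m.) | +0.163 | +0.003 | −0.386 | −0.22 |

The exchange term in the neutron radius has the observed sign. It amounts to about 40% of the entire result of Ref. [3]. In the magnetic moments it cancels about 40% of the MF term. For $\rho\to0$, Eq. (35) reduces to the usual pion pair current, which is missing from the ground-state calculation.

## IV. Summary and conclusions

We have derived the one-loop electromagnetic form factors of the PCQM with all quark and antiquark states in the propagator. They are given by Eq. (27), with the propagator in the closed form (6)–(9). There are three main consequences:

i) One counterterm, proportional to $\bar\psi S^3\psi$, renormalizes all four form factors. The neutron charge form factor and $G_M^p+\frac32G_M^n$ do not depend on it, and need neither a cutoff nor a new parameter.

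ii) The chiral logarithm of the charge radii has the coefficient $1+5g_q^2$, independently of the shape of the potential. For the standard parameters, antiquark states supply half of the unit term.

iii) The two-body terms in the charge radii and magnetic moments are now known exactly at this order. They are too large to be neglected.

We have not evaluated the finite one-body integrals numerically, and so we quote no new total for the neutron radius or the magnetic moments. For the same reason, the entries of Table II should not be added to truncated one-body results and read as final predictions. For $G_E^n$ the remaining step is the convergent integral $Y_{\Phi,E}$. Centre-of-mass corrections and closed quark loops lie outside the model as defined in Ref. [3] and have not been considered.
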